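\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\pp}{\mathfrak p}
\newcommand{\V}{\mathcal V}
\newcommand{\tM}{\tilde M}
\newcommand{\MB}{\mathbb M_{\mathrm B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem*{cor*}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Deforming twisted harmonic maps in a fixed metric]{Deforming twisted harmonic maps in a fixed metric: a short proof of Spinaci's theorems}
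\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Spinaci's five theorems on deformations of twisted harmonic maps and on the variation of the energy. We keep the metric fixed and move the flat connection. Curvature, tension field and energy are then polynomials of degree two, and the deformation theory reduces to a linear Laplace equation. The second order existence theorem comes out in a stronger form: its conditions remain equivalent for real groups, and a deformation in one direction suffices. This settles a question left open by Spinaci.
\end{abstract}

\maketitle

\section*{Introduction}

By theorems of Donaldson \cite{Do} and Corlette \cite{Co}, a reductive representation $\rho$ of the fundamental group of a closed Riemannian manifold admits an equivariant harmonic map to the symmetric space of the target group. This map minimizes the energy, and its energy $E(\rho)$ is a function on the moduli space of representations. On a Riemann surface, Hitchin \cite{Hi87,Hi92} showed that $E$ is a moment map and a K\"ahler potential, and computed its Hessian. Spinaci \cite{Sp} treated manifolds of any dimension and all reductive representations. In that generality the moduli space can be singular, and the harmonic map need not follow a deformation of $\rho$. We reprove his Theorems A--E, under the same letters.

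Let $M$ be a closed, connected, oriented Riemannian manifold, with universal cover $\tM$ and fundamental group $\Gamma$. Let $G$ be the group of real points of a reductive algebraic group, $K$ a maximal compact subgroup, $\g=\kk\oplus\pp$ the Cartan decomposition and $N=G/K$. Fix a reductive $\rho_0\colon\Gamma\to G$ and a $\rho_0$-equivariant harmonic map $f\colon\tM\to N$, also called a \emph{harmonic metric}. Let $(\V,d)$ be the flat bundle with fibre $\g$ defined by $\Ad\rho_0$. Let $H$ be the centralizer of $\rho_0$; its Lie algebra $\h$ is the space of flat sections of $\V$.

The map $f$ gives $\V$ a metric, an adjoint $\xi\mapsto\xi^*$, and a splitting $\V=\V^\kk\oplus\V^\pp$ into skew-adjoint and self-adjoint parts. We write $\xi=\xi^\kk+\xi^\pp$. Under $f^*TN\cong\V^\pp$, the differential of $f$ becomes a $1$-form $\beta$. The symbols $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ denote $L^2$ products and norms on $M$. For a $\V$-valued $1$-form $a$ and a local orthonormal frame $(e_j)$, put
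\[
a_j=a(e_j),\qquad q(a)=\sum_j[a_j^*,a_j]=2\sum_j[a_j^\pp,a_j^\kk].
\]
Thus $q(a)$ is a section of $\V^\pp$.

A \emph{deformation of order $m$} of $\rho_0$ is a family of maps $\rho_t\colon\Gamma\to G$, given and multiplicative modulo $t^{m+1}$. Here $m$ is $1$ or $2$, and we write $\dot\rho_t\rho_t^{-1}=c+tk$, omitting $k$ if $m=1$. A deformation of $f$ is a family $f_t$ with $f_0=f$, given modulo $t^{m+1}$. It is recorded by its velocity $v$ and covariant acceleration $w$ at $t=0$. It is \emph{equivariant}, or \emph{harmonic}, if the corresponding equation holds modulo $t^{m+1}$. We write $E'$ and $E''$ for the derivatives of its energy at $t=0$.

\begin{thmintro}\label{A}
Let $(\rho_0,c)$ be a first order deformation, and let $\omega$ be the harmonic $1$-form representing the class of $c$. The maps $F\colon\tM\to\g$ with $dF=\omega$ and
\begin{equation}\label{eqF}
F(\gamma x)=\Ad_{\rho_0(\gamma)}F(x)+c(\gamma)
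\end{equation}
form a non-empty affine space over $\h$. Their projections $v=F^\pp$ are exactly the harmonic equivariant first order deformations of $f$. Along these, $E'=\ip\omega\beta$.
\end{thmintro}

Call $\rho_0$ \emph{critical} if $E'=0$ for every cocycle $c$.

\begin{thmintro}\label{B}
If $M$ is K\"ahler, then $\rho_0$ is critical if and only if it is induced by a polarized complex variation of Hodge structure \textup{($\C$-VHS)}.
\end{thmintro}

At second order, a pair of maps $F,F_2\colon\tM\to\g$ is called \emph{equivariant} if it satisfies \eqref{eqF} and
\begin{equation}\label{eqF2}
F_2(\gamma x)=\Ad_{\rho_0(\gamma)}F_2(x)+[c(\gamma),\Ad_{\rho_0(\gamma)}F(x)]+k(\gamma).
\end{equation}
We attach to it the forms $\omega,\psi$ and the \emph{projection} $(v,w)$ given by
\begin{equation}\label{data}
\omega=dF,\quad\psi=dF_2+[\omega,F],\qquad v=F^\pp,\quad w=F_2^\pp+[F^\kk,F^\pp].
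\end{equation}
The pair is \emph{of harmonic type} if $d^*\omega=0$ and $d^*\psi=-q(\omega)$.

\begin{thmintro}\label{C}
Let $c$ and $\omega$ be as in Theorem \ref{A}, and suppose that $[\omega,\omega]$ is exact. Then $(\rho_0,c)$ extends to second order, and for any extension the following are equivalent:
\begin{enumerate}
\item some $\V$-valued $1$-form $\psi$ on $M$ satisfies $d\psi=-[\omega,\omega]$ and $d^*\psi=-q(\omega)$;
\item $\omega$ has minimal norm in its $H$-orbit;
\item there is an equivariant pair $(F,F_2)$ of harmonic type;
\item $f$ has a harmonic equivariant second order deformation.
\end{enumerate}
The deformations in \textup{(4)} are exactly the projections of the pairs in \textup{(3)}, and along them
\begin{equation}\label{second}
E''=\ip\psi\beta+\|\omega^\pp\|^2 .
\end{equation}
Suppose moreover that $G$ is complex. Then the conditions hold for $c$ if and only if they hold for $ic$. They hold for every harmonic metric if and only if $H^0(M,\Ad(\rho_0,c))$ is a flat $\R[t]/(t^2)$-module, where $\Ad(\rho_0,c)$ is the adjoint local system with fibre $\g\otimes\R[t]/(t^2)$.
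\end{thmintro}

In \cite{Sp}, condition (4) requires a complex group and deformations along both $c$ and $ic$. Whether one direction suffices is left open in \cite[\S5.3]{Sp}. Theorem \ref{C} shows that it does: in the terminology used there, every deformable map is $\C$-deformable.

\begin{thmintro}\label{D}
Let $G$ be complex. If $f$ has a harmonic equivariant deformation along a second order deformation $\rho_t$, then it has one along $\rho_{it}$, and the two values of $E''$ add up to $\|\omega\|^2$. At the smooth points of the Betti moduli space $\MB=\Hom(\Gamma,G)/\!/G$, the function $E$ is smooth and is a K\"ahler potential for the $L^2$ metric.
\end{thmintro}

The first assertion is the identity established in \cite[\S6.1]{Sp}, and it holds at every reductive representation. In the second, a \emph{smooth point} is a nonsingular point near which the conjugacy class of $H$ is constant. Such a convention is not spelled out in \cite{Sp}, but one is needed. For $M=S^1$ and $G=\mathrm{SL}_2(\C)$, the trace $z=2\cosh s$ identifies $\MB$ with $\C$, and $E$ is a multiple of $(\operatorname{Re}s)^2$, which is not differentiable at $z=2$.

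Now let $M$ be K\"ahler, let $\rho_0$ be induced by a polarized $\C$-VHS, and let $f$ be induced by its period map. The generator $\zeta$ of the circle action is a section of $\V^\kk$, and $\ad\zeta$ acts by $ip$ on the Hodge summand $\V^{-p,p}$ of $\V\otimes_\R\C$. Let $\dot A$ be the $(0,1)$-part of $\omega^\kk$ and $\dot\Phi$ the $(1,0)$-part of $\omega^\pp$.

\begin{thmintro}\label{E}
In this situation, along every harmonic equivariant second order deformation,
\[
E''=2\sum_p\Big(-p\,\|\dot A^{-p,p}\|^2+(1-p)\,\|\dot\Phi^{-p,p}\|^2\Big).
\]
\end{thmintro}

\begin{cor*}
Let $G_0$ be the real Zariski closure of the image of $\rho_0$. If $\omega$ takes values in $\g_0$, then $E''=2\sum_{P\text{ even}}P\,\|\omega^{(P,Q)}\|^2$ in terms of Deligne's Hodge types. If $\rho_0$ is of Hermitian type, then $E''\ge0$ for deformations inside $G_0$, with equality exactly for those that remain a $\C$-VHS to first order.
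\end{cor*}

The proofs in \cite{Sp} move the map $f$, differentiate its equation covariantly in $N$, and match the result with the equations for $(F,F_2)$. We regard $(F,F_2)$ as the jet of a gauge transformation. Its equations then split into a $\pp$-part, which is harmonicity, and a $\kk$-part, which is a gauge condition that can always be imposed (Proposition \ref{main}). This observation replaces the curvature computations and the comparison of the directions $c$ and $ic$. The variation formulas become the expansion of a square, and the Hessian follows from one use of Stokes' theorem.

The tools are classical. Moving the connection in a fixed metric is the viewpoint of Hitchin \cite{Hi87} and Corlette \cite{Co}, used on K\"ahler manifolds by Fujiki \cite{Fu}. Describing jets of representations by flat connections follows Goldman and Millson \cite{GM}, and our gauge fixing is the usual Coulomb gauge. The convexity argument in Section \ref{s:second} is that of Kempf and Ness \cite{KN}. Section \ref{s:vhs} is an infinitesimal form of Hitchin's moment map argument; for irreducible representations compare \cite[Theorem B.8]{Da}. The forms $\omega,\psi$, the obstruction $q(\omega)$ and the use of the Bochner formula come from \cite{Sp}, but no result of that paper is assumed. Its continuity results \cite[\S2]{Sp} are not part of Theorems A--E, and we neither use nor reprove them.

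\subsection*{Organization of the paper}
Section \ref{s:metrics} collects three consequences of the Bochner formula. Section \ref{s:first} proves the gauge fixing statement and Theorem \ref{A}. Sections \ref{s:vhs} and \ref{s:second} prove Theorems \ref{B} and \ref{C}. Section \ref{s:energy} proves Theorems \ref{D} and \ref{E}.

\section{Harmonic metrics}\label{s:metrics}

Realize $G$ as a subgroup of $\mathrm{GL}_r(\C)$ stable under conjugate transposition, holomorphically if $G$ is complex. Then $K=G\cap U(r)$ and $G=K\exp\pp$ \cite{Mo}. The metric of $N$ comes from an inner product $B(\xi,\eta^*)$ on $\g$, where $B$ is an invariant symmetric form with $\kk\perp\pp$, for instance $\operatorname{Re}\operatorname{tr}(\xi\eta)$. The adjoint of $\ad\xi$ is $\ad\xi^*$. For complex $G$ we take $B$ to be the real part of a complex bilinear form, so that $i$ is an isometry exchanging $\kk$ and $\pp$.

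Let $W$ be the flat bundle with fibre $\C^r$ defined by $\rho_0$. The trace form makes $\V$ a flat direct summand of $\End W$. The map $f$ is a Hermitian metric on $W$, and $d=\nabla+\beta$ with $\nabla$ unitary and $\beta$ self-adjoint. On $\V$ we have $d=\nabla+\ad\beta$. Here $\nabla$ preserves $\V^\kk$ and $\V^\pp$ and is the Levi-Civita connection on $\V^\pp=f^*TN$, while $\ad\beta$ exchanges the two summands. On $1$-forms,
\begin{equation}\label{codiff}
d^*a=\nabla^*a+\sum_j[\beta_j,a_j],\qquad \nabla^*a=-\sum_j(\nabla_{e_j}a)(e_j).
\end{equation}
The tension field of $f$ is $-\nabla^*\beta=-d^*\beta$. Accordingly, a metric on any flat bundle is called harmonic if $\nabla^*\beta=0$.

\begin{lemma}\label{bochner}
\begin{enumerate}
\item[(i)] On sections, $\Delta=d^*d$ preserves $\V^\kk$ and $\V^\pp$. Hence $\h=\h^\kk\oplus\h^\pp$, and a section of $\V$ \textup{(}resp.\ $\V^\kk$\textup{)} orthogonal to $\h$ is the Laplacian of a section of $\V$ \textup{(}resp.\ $\V^\kk$\textup{)}.
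\item[(ii)] All harmonic metrics on $W$ have the same $\nabla$ and $\beta$. In particular, the harmonic $\V$-valued $1$-forms do not depend on $f$.
\item[(iii)] $H$ commutes with $\nabla$ and $\beta$, so it preserves harmonic $1$-forms. Every $h\in H$ is $ue^\xi$ with $u$ unitary and $\xi\in\h^\pp$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a section $s$ of any flat bundle with a harmonic metric, we have $\nabla^*(\beta s)=-\sum_j\beta_j\nabla_{e_j}s$. The cross terms in $d^*ds$ therefore cancel:
\[
\Delta=\nabla^*\nabla+\sum_j\beta_j^2 .
\]
On $\V$, this formula and the Hodge theorem give (i). In general it gives $\|ds\|^2=\|\nabla s\|^2+\|\beta s\|^2$, so flat sections are killed by $\nabla$ and by $\beta$.

For (ii), give the two factors of $\Hom(W,W)$ the two harmonic metrics. The induced metric is harmonic, and we apply the last remark to the identity section.

For (iii), apply it to the flat section $h$ of $\End W$. Thus $h$ commutes with $\nabla$ and $\beta$. So do $h^*$ and $\xi=\frac12\log(h^*h)$. By the Cartan decomposition, $\xi$ is a section of $\V^\pp$ and $he^{-\xi}$ is unitary. Since $d\xi=0$, we have $\xi\in\h^\pp$.
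\end{proof}

\section{Gauge fixing and first order deformations}\label{s:first}

\begin{lemma}\label{quad}
Let $g\colon\tM\to G$ be smooth, and put
\[
a=g^{-1}dg,\qquad \mu(a)=d^*a+\tfrac12q(a).
\]
Then $da+\frac12[a,a]=0$. The map $gf$ has energy density $\frac12|\beta+a^\pp|^2$ and tension field $-\Ad_g\big(\mu(a)^\pp\big)$.
\end{lemma}

\begin{proof}
The first claim is the Maurer--Cartan equation. Multiplication by $g^{-1}$ carries the connection $d$ and the metric $gf$ to the connection $d+a$ and the metric $f$. The unitary and self-adjoint parts of $d+a$ are $\nabla+a^\kk$ and $\beta+a^\pp$. This gives the energy density. As $\nabla^*\beta=0$, formula \eqref{codiff} gives
\[
(\nabla+a^\kk)^*(\beta+a^\pp)=\nabla^*a^\pp-\sum_j[a_j^\kk,\beta_j+a_j^\pp]=(d^*a)^\pp+\tfrac12q(a).\qedhere
\]
\end{proof}

Fix a deformation $\rho_t$ of order $m$, and compute modulo $t^{m+1}$.

\begin{defn}
A \emph{lift} of $\rho_t$ is a family $g_t\colon\tM\to G$ with $g_0=1$ and
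\begin{equation}\label{lift}
g_t(\gamma x)=\rho_t(\gamma)\,g_t(x)\,\rho_0(\gamma)^{-1}.
\end{equation}
\end{defn}

For a lift, $g_tf$ is an equivariant deformation of $f$, and $a_t=g_t^{-1}dg_t$ descends to a $\V$-valued form on $M$.

A family with $g_0=1$ is determined by $\dot g_tg_t^{-1}=F+tF_2$, where $F_2$ is omitted if $m=1$. Differentiating \eqref{lift} in $t$ turns it into \eqref{eqF} and \eqref{eqF2}. These conditions describe the sections of an affine bundle over $M$, so lifts exist. The velocity of $g_tf$ is the self-adjoint part of $F+tF_2$ for the metric $g_tf$, and the covariant $t$-derivative at $t=0$ is $\partial_t-\ad v$. So $g_tf$ is the projection $(v,w)$ of \eqref{data}. Finally, $\dot a_t=\Ad_{g_t}^{-1}d(F+tF_2)$ gives
\begin{equation}\label{expand}
a_t=t\omega+\tfrac{t^2}2\psi,\qquad \mu(a_t)=t\,d^*\omega+\tfrac{t^2}2\big(d^*\psi+q(\omega)\big),
\end{equation}
with $\omega,\psi$ as in \eqref{data}. Thus \emph{equivariant pairs are lifts, and harmonic type means $\mu(a_t)=0$}.

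If $\xi$ is a section of $\V$ and $j\geq1$, then $g_t\exp(t^j\xi)$ is another lift, whose form is
\begin{equation}\label{change}
a_t+t^jd\xi+O(t^{j+1}).
\end{equation}

\begin{prop}\label{main}
The harmonic equivariant deformations of $f$ are exactly the families $g_tf$, where $g_t$ is a lift with $\mu(a_t)=0$.
\end{prop}

\begin{proof}
By Lemma \ref{quad}, $g_tf$ is harmonic if and only if $\mu(a_t)^\pp=0$. So it suffices to write any equivariant deformation $f_t$ as $g_tf$ with $\mu(a_t)^\kk=0$.

Start from any lift. Then $g_t^{-1}f_t$ is $\rho_0$-equivariant, so it equals $\exp(\xi_t)f$ for a unique family $\xi_t$ of sections of $\V^\pp$ with $\xi_0=0$. Replacing $g_t$ by $g_t\exp\xi_t$, we obtain $f_t=g_tf$.

Now take $j=1,\dots,m$ in turn. The coefficient of $t^j$ in $\mu(a_t)^\kk=(d^*a_t)^\kk$ is orthogonal to $\h$, because the image of $d^*$ is and $\h=\h^\kk\oplus\h^\pp$. By Lemma \ref{bochner}(i) it equals $-\Delta\xi$ for a section $\xi$ of $\V^\kk$. Replace $g_t$ by $g_t\exp(t^j\xi)$. By \eqref{change}, this kills the coefficient and preserves the lower ones. It does not change $g_tf$, since $\exp(t^j\xi)$ fixes $f$.
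\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take $m=1$. If $F$ satisfies \eqref{eqF}, then $dF$ represents the class of $c$. The other solutions of \eqref{eqF} are the maps $F+\xi$, with $\xi$ a section of $\V$. So solutions with $dF=\omega$ exist and are unique up to $\h$. By \eqref{expand} they are the lifts with $\mu(a_t)=0$, and Proposition \ref{main} applies. The energy is $\frac12\|\beta+t\omega^\pp\|^2$, so $E'=\ip\omega\beta$.
\end{proof}

\begin{remark}
Harmonic deformations are defined in \cite{Sp} by explicit equations for $(v,w)$. They agree with ours. Indeed, apply Lemma \ref{quad} to $g_t=\exp(tv+t^2w/2)$, for which $(F,F_2)=(v,w)$. The first equation is $\Delta v=0$. Given this, \eqref{codiff} yields $d^*[dv,v]=q(dv)$, so the second is $\Delta w=-2q(dv)=4\sum_j[[\beta_j,v],\nabla_{e_j}v]$. These are the equations of \cite[\S\S3, 5.1]{Sp}.
\end{remark}

\section{Critical points on K\"ahler manifolds}\label{s:vhs}

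Let $M$ be K\"ahler, with complex structure $J$, and let $\theta$ and $\bar\theta$ be the $(1,0)$- and $(0,1)$-parts of $\beta$. We use two standard facts on harmonic metrics over a compact K\"ahler manifold \cite[\S\S1--2]{Si}.
\begin{itemize}
\item The Siu--Sampson theorem: $d^\nabla\theta=0$ and $[\theta,\theta]=0$.
\item The K\"ahler identities: if $D'=\nabla^{1,0}+\ad\bar\theta$, the Laplacian of $d$ on forms with values in $\V\otimes\C$ is $2(D'D'^*+D'^*D')$.
\end{itemize}
Define an isometry $I$ of real $\V$-valued $1$-forms by $(Ia)(X)=a(JX)^*$. Then $I^2=-1$ and $I\beta=i\theta-i\bar\theta$.

\begin{lemma}\label{I}
The form $I\beta$ is closed, $d^*I\beta$ is a section of $\V^\kk$, and $I$ preserves harmonic $1$-forms.
\end{lemma}

\begin{proof}
By the first fact, $d(I\beta)=[\theta+\bar\theta,\,i\theta-i\bar\theta]=0$. The $\pp$-part of $d^*I\beta$ is $-\sum_j(\nabla_{e_j}\beta)(Je_j)$. It vanishes because $\nabla\beta$ is symmetric and $J$ is skew.

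Extend $I$ to complex forms of type $(j,l)$, as $i^{j-l}$ on $\V^\pp\otimes\C$ and $-i^{j-l}$ on $\V^\kk\otimes\C$. This operator is unitary and $ID'=iD'I$. By the second fact, it commutes with the Laplacian.
\end{proof}

A polarized $\C$-VHS on $W$ is a decomposition $W=\bigoplus W_p$ with two properties. It is orthogonal for a flat Hermitian form $S$ such that $(-1)^pS>0$ on $W_p$. And $d$ maps sections of $W_p$ into
\[
\mathcal A^{1,0}(W_{p+1})\oplus\mathcal A^1(W_p)\oplus\mathcal A^{0,1}(W_{p-1}).
\]
Here $W_p$ has Hodge type $(-p,p)$. The Hodge metric $\bigoplus(-1)^pS$ is harmonic, and the three components of $d$ are its $\theta$, $\nabla$ and $\bar\theta$ \cite[\S4]{Si}.

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{A}, $\rho_0$ is critical if and only if $\beta$ is orthogonal to all harmonic $1$-forms. By Lemma \ref{I}, this is equivalent to the same property for the closed form $I\beta$. So \emph{$\rho_0$ is critical if and only if $I\beta$ is exact}.

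Suppose that $I\beta=-d\zeta$. By Lemmas \ref{I} and \ref{bochner}(i), $\Delta\zeta^\pp=0$, so we may take $\zeta$ to be a section of $\V^\kk$. The two components of $d\zeta=-I\beta$ then read
\begin{equation}\label{zeta}
\nabla\zeta=0,\qquad[\zeta,\theta]=i\theta .
\end{equation}
Thus $\zeta$ acts on $W$ with constant eigenvalues $i\lambda$, $\lambda\in\R$. Let $W_p$ be the sum of the eigenbundles with $p\le\lambda<p+1$. The $W_p$ are orthogonal and $\nabla$-parallel. Moreover $\theta$ raises $p$ by one, and its adjoint $\bar\theta$ lowers $p$ by one. Let $S$ be $(-1)^p$ times the metric on $W_p$. It is flat, since $\nabla$ preserves it and $\beta$ is skew for it. This is a polarized $\C$-VHS.

Conversely, given a polarized $\C$-VHS, let $\zeta$ act by $ip$ on $W_p$. It satisfies \eqref{zeta} for the Hodge metric, hence for $f$ by Lemma \ref{bochner}(ii). So $d\zeta=-I\beta$ in $\End W$. Projecting to the flat summand $\V$ shows that $I\beta$ is exact.
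\end{proof}

\begin{remark}
Rescaling the Higgs field is the direction $(\dot A,\dot\Phi)=(0,\theta)$, represented by the harmonic part $\omega$ of $\beta$. There $E'=\|\omega\|^2$. So this single direction detects critical points, as observed in \cite[\S4]{Sp}.
\end{remark}

\section{Second order deformations}\label{s:second}

\begin{proof}[Proof of Theorem \ref{C}]
\emph{An extension exists.} Take $F$ as in Theorem \ref{A}, and $\psi$ on $M$ with $d\psi=-[\omega,\omega]$. The form $\psi-[\omega,F]$ is closed on $\tM$; let $F_2$ be a primitive. The family $g_t$ defined by $(F,F_2)$ has $a_t=t\omega+t^2\psi/2$, which descends to $M$. Hence $g_t(\gamma x)\rho_0(\gamma)$ and $g_t(x)$ have the same left logarithmic derivative in $x$. They differ by a constant left factor $\rho_t(\gamma)$, which is multiplicative in $\gamma$ and extends $(\rho_0,c)$.

\emph{The equivalences.} Fix any extension. Proposition \ref{main} gives (3)$\Leftrightarrow$(4) and the statement on projections. By Lemma \ref{quad}, the energy is $\frac12\|\beta+t\omega^\pp+\frac{t^2}2\psi^\pp\|^2$, which gives \eqref{second}. We compare the other conditions with
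\begin{equation}\label{obs}
\ip{q(\omega)}{\xi}=\ip{\omega}{[\omega,\xi]}=0\qquad\text{for all }\xi\in\h,
\end{equation}
where the first equality is an identity.

Condition (3) implies (1), since $d\psi=-[\omega,\omega]$ is the $t^2$ term of the Maurer--Cartan equation. Condition (1) implies \eqref{obs}, since the image of $d^*$ is orthogonal to $\h$. Assume \eqref{obs}. By \eqref{change} there is a lift $(F,F_2)$ with $dF=\omega$. Its section $d^*\psi+q(\omega)$ is orthogonal to $\h$, so it equals $-\Delta\eta$ for some $\eta$. Then $(F,F_2+\eta)$ satisfies (3).

For $\xi\in\h^\pp$, put $\phi_\xi(s)=\|\Ad_{\exp s\xi}\omega\|^2$. Since $\ad\xi$ is self-adjoint,
\[
\phi_\xi'(0)=-2\ip{q(\omega)}\xi,\qquad \phi_\xi''(s)=4\,\|[\xi,\Ad_{\exp s\xi}\omega]\|^2\ge0 .
\]
As $q(\omega)$ is a section of $\V^\pp$, condition \eqref{obs} says that every $\phi_\xi$ is minimal at $0$. By Lemma \ref{bochner}(iii), this is (2).

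\emph{Complex groups.} The harmonic representative of $ic$ is $i\omega$. Since $[i\omega,i\omega]=-[\omega,\omega]$ and $q(i\omega)=q(\omega)$, the hypothesis and \eqref{obs} are the same for $c$ and $ic$.

A first order lift with $dF=\omega$ identifies $\Ad(\rho_0,c)$ with $\V\otimes\R[t]/(t^2)$, with connection $d+t\ad\omega$. A section $\xi+t\eta$ is flat if and only if $\xi\in\h$ and $d\eta=-[\omega,\xi]$. The form $[\omega,\xi]$ is harmonic by Lemma \ref{bochner}(iii), so it is exact only if it vanishes. Therefore
\[
H^0(M,\Ad(\rho_0,c))\cong\h'\oplus t\h,\qquad\h'=\{\xi\in\h:[\omega,\xi]=0\}.
\]
A module over $\R[t]/(t^2)$ is flat if and only if the kernel and image of $t$ agree. Here this means $\h'=\h$, which implies \eqref{obs} for every harmonic metric.

Conversely, suppose that (2) holds for each of the harmonic metrics $hf$, $h\in H$. They have the same $\omega$, and the norm of a form $a$ for $hf$ is $\|\Ad_h^{-1}a\|$. So every point of the orbit of $\omega$ is a minimum, and each $\phi_\xi$ is constant. From $\phi_\xi''(0)=0$ we get $\h^\pp\subset\h'$. Since $\h=\h^\pp\oplus i\h^\pp$, it follows that $\h'=\h$.
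\end{proof}

\section{The second variation of the energy}\label{s:energy}

\subsection{The K\"ahler potential}

To pass from jets to the function $E$, we need harmonic metrics that vary smoothly. The following is the usual implicit function argument; compare \cite{Sl,AR}.

\begin{lemma}\label{smooth}
Let $\rho_z$ be a smooth family of representations through $\rho_0$, with $z$ in a ball, whose centralizers have constant dimension. For small $z$ there are $\rho_z$-equivariant harmonic maps $f_z$, depending smoothly on $z$, with $f_0=f$.
\end{lemma}

\begin{proof}
The principal bundles of the $\rho_z$ can be identified smoothly in $z$. This gives maps $g_z$ that satisfy \eqref{lift} exactly, with $g_0=1$. For a section $\xi$ of $\V^\pp$, let $a$ be the form of $g_ze^\xi$. The derivative of $\mu(a)^\pp$ in $\xi$ at $(z,\xi)=(0,0)$ is $\Delta$, which is invertible on $\h^\perp$. The implicit function theorem in H\"older spaces and elliptic regularity give a smooth family $\xi_z\perp\h$, with $\xi_0=0$, whose forms $a_z$ satisfy $\tau_z:=\mu(a_z)^\pp\in\h$.

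Put $d_z=d+\ad a_z$. Then $\tau_z=d_z^*(\beta+a_z^\pp)$ is orthogonal to $\ker d_z$. Now $\|d\xi\|\ge\varepsilon\|\xi\|$ on $\h^\perp$ for some $\varepsilon>0$, and $a_z\to0$ uniformly. So the orthogonal projection $\ker d_z\to\h$ is injective for small $z$. It is onto because the dimensions agree. Hence $\tau_z\perp\h$, so $\tau_z=0$, and $f_z=g_ze^{\xi_z}f$ is harmonic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Formula \eqref{second} can be evaluated on any lift with $dF=\omega$. Indeed, two such lifts differ by a right factor $\exp(t\xi)\exp(t^2\eta/2)$ with $\xi\in\h$, which changes $\psi$ by $2[\omega,\xi]+d\eta$. This is orthogonal to $\beta$, because $[\xi^*,\beta]=0$ and $d^*\beta=0$.

By Theorem \ref{C}, $f$ deforms along $\rho_{it}$, which is given by $(ic,-k)$. If $(F,F_2)$ lifts $\rho_t$ and has forms $(\omega,\psi)$, then $(iF,-F_2)$ lifts $\rho_{it}$ and has forms $(i\omega,-\psi)$. The two values of $E''$ therefore add up to
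\[
\|\omega^\pp\|^2+\|(i\omega)^\pp\|^2=\|\omega\|^2 .
\]

Near a smooth point, the quotient map to $\MB$ has a holomorphic section $\rho_z$ consisting of reductive representations with centralizer $H$. This follows from Luna's slice theorem \cite{Lu}: take the fixed locus of $H$ in a slice. By Lemma \ref{smooth}, $E$ is smooth there. By the identity above, its Laplacian along any holomorphic disc is the squared $L^2$ norm of the tangent vector. This is the assertion.
\end{proof}

\subsection{The Hessian at a critical point}

\begin{proof}[Proof of Theorem \ref{E}]
Let $\Omega$ be the K\"ahler form, $n=\dim_\C M$ and $\nu=\Omega^{n-1}/(n-1)!$. For $1$-forms $a,b$, the contraction of $B(a\wedge b)$ with $\Omega$ is $\sum_jB(a(e_j),b(Je_j))$. Hence
\[
\ip a{Ib}=\int_MB(a\wedge b)\wedge\nu .
\]
By \eqref{zeta} we have $\beta=I\,d\zeta$. Stokes' theorem, the equation $d\psi=-[\omega,\omega]$ and the invariance of $B$ give
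\begin{align*}
\ip\psi\beta&=\int_MB(\psi\wedge d\zeta)\wedge\nu=-\int_MB([\omega,\omega],\zeta)\wedge\nu\\
&=\int_MB(\omega\wedge[\zeta,\omega])\wedge\nu=\ip\omega{I[\zeta,\omega]} .
\end{align*}
By \eqref{second}, then, $E''=\ip\omega{L\omega}$, where $La=a^\pp+I[\zeta,a]$.

The complex linear extension of $I$ acts by $i$ on both $\dot A^{-p,p}$ and $\dot\Phi^{-p,p}$, and $\ad\zeta$ acts on them by $ip$. So they are eigenvectors of $L$, with eigenvalues $-p$ and $1-p$. As $L$ is real, their conjugates have the same eigenvalues. Since $\omega$ is the orthogonal sum of all these components and their conjugates, the formula follows.
\end{proof}

\begin{proof}[Proof of the Corollary]
The group $G_0$ preserves the polarization $S$. So for $\xi\in\g_0$, the parts $\xi^\kk$ and $\xi^\pp$ are the sums of the Hodge components with $p$ even and $p$ odd, respectively. A $(j,l)$-form with values in $\V^{-p,p}$ has Deligne type $(P,Q)=(j-p,l+p)$. Thus $\dot A^{-p,p}$ has $P=-p$ and $\dot\Phi^{-p,p}$ has $P=1-p$, and these are all the components of $\omega$ with $P$ even. This proves the formula.

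Hermitian type means that only $|p|\le1$ occurs in $\g_0\otimes\C$. Then $E''=4\|\dot\Phi^{1,-1}\|^2$. For $F$ with values in $\g_0$ we have $\dot\Phi=\nabla^{1,0}v+[\theta,F^\kk]$, and the last term takes values in $\V^{-1,1}$. So $E''=0$ exactly when $\nabla^{1,0}v$ takes values in $\V^{-1,1}$. This is the definition in \cite[\S6.2]{Sp} of remaining a $\C$-VHS to first order.
\end{proof}

\end{document}
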